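# A short proof of mass concentration for the pseudo-relativistic Hartree energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Yang and J. Yang proved that the trapped pseudo-relativistic Hartree energy has minimizers exactly below a critical coupling. They also proved that, as the coupling approaches this value, the minimizers concentrate at a flattest well of the trap. We give a short variational proof of both statements in full. The trial state is a level truncation $(Q-t)_+$ of a ground state. Such a truncation lowers the nonlocal kinetic energy, so no commutator or localization estimate is needed. The well, the symmetry and the scale of the limit profile all follow from one inequality. The method also enlarges the admissible range of exponents in the massless case.

## 1. Introduction

### 1.1 The theorems

Functions are real-valued on $\mathbb R^3$, and $\|\cdot\|$ is the $L^2$ norm. For $m\in\mathbb R$ put
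$$
T_m(u)=\int\sqrt{|\xi|^2+m^2}\,|\hat u|^2\,d\xi,\qquad
B(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,
$$
and write $T=T_0$ and $D(u)=B(u^2,u^2)$. For $a\ge0$ define
$$
E_a(u)=T_m(u)+\int Vu^2-\frac a2D(u),\qquad
e(a)=\inf\Big\{E_a(u):u\in H^{1/2},\ \|u\|=1,\ \int Vu^2<\infty\Big\}.
$$
A *ground state* is a nonzero $H^{1/2}$ solution of
$$
\sqrt{-\Delta}\,Q+Q=(|x|^{-1}*Q^2)Q \tag{1}
$$
with least action $\frac12T(Q)+\frac12\|Q\|^2-\frac14D(Q)$. All ground states have the same mass $a^*=\|Q\|^2$ (see Section 2).

**Theorem 1.** *Let $V\in L^1_{\rm loc}$ be bounded below, with $V(x)\to\infty$ as $|x|\to\infty$. Then $e(a)$ has a nonnegative minimizer if $0\le a<a^*$, and no minimizer if $a\ge a^*$.*

Now let $x_1,\dots,x_n$ be distinct points, let $p_i>0$, and set
$$
V(x)=\prod_{i=1}^n|x-x_i|^{p_i},\qquad p=\max_ip_i,\qquad P=\sum_ip_i, \tag{2}
$$
$$
\kappa_i=\lim_{x\to x_i}\frac{V(x)}{|x-x_i|^p}\in(0,\infty],\qquad
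\kappa=\min_i\kappa_i<\infty,\qquad \mathcal Z=\{x_i:\kappa_i=\kappa\}.
$$

**Theorem 2.** *Let $V$ be given by (2). Assume one of the following:*

- *$m\ne0$ and $p<1$;*
- *$m=0$, and either $p<3$ or $P<5$.*

*Let $0<a_k<a^*$ with $a_k\to a^*$, let $u_k\ge0$ be a minimizer for $e(a_k)$, and put $\varepsilon_k=(a^*-a_k)^{1/(p+1)}$. Then there are $x_0\in\mathcal Z$ and a positive, radially decreasing ground state $Q$ such that, along a subsequence,*
$$
\varepsilon_k^{3/2}u_k(x_0+\varepsilon_kx)\to\frac{\mu^{3/2}}{\|Q\|}Q(\mu x)\quad\text{strongly in }H^{1/2},
\qquad
\mu=\Big(p\kappa\int|x|^pQ^2\Big)^{\frac1{p+1}},
$$
*and $\varepsilon_k^{-p}e(a_k)\to\frac{p+1}{p}\frac{\mu}{a^*}$.*

These statements contain Theorems 1.1 and 1.2 of Yang and Yang [YY]. There the convergence is in $L^2$, and $p<5/2$ appears in place of $p<3$.

### 1.2 Previous proofs

The problem is modelled on the work of Guo and Seiringer [GS] on the Gross–Pitaevskii energy. Guo and Zeng [GZ] studied a related boson star problem.

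The proof in [YY] multiplies $Q$ by a smooth cutoff and controls the error with Calderón's commutator estimate. It then proves two-sided bounds for $e(a)$ and $D(u_a)$, controls the Lagrange multiplier, and passes to the limit in the nonlocal Euler–Lagrange equation. The limit is identified with a Pohozaev identity and the moving-planes theorem of Frank and Lenzmann [FL].

Independently, Nguyen [N1] gave a somewhat simpler proof for $m\neq0$, with convergence in $H^{1/2}$. He also treated $p\ge1$ and other potentials, which we do not consider. His proof uses an IMS-type localization formula, the limit of the Euler–Lagrange equation, and the same symmetry theorem.

The shortest argument I know is [N2, Theorem 5], which avoids the Euler–Lagrange equation for $u_k$. It treats the single well $V=|x|^p$ with $m\ne0$ and $p\le1$, where no cutoff is needed and mass cannot split between wells. It takes as inputs the sharp asymptotics of $e(a)$ from the earlier papers and the symmetry of optimizers. For local equations, Phan [P1, P2] also gave proofs that avoid the Euler–Lagrange equation.

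For $m=0$, the bound $5/2$ still appears in the extension to systems [HLZ]. Uniqueness of the positive radial ground state is the subject of the recent preprint [CGWY], which we do not use.

### 1.3 What is new

Both theorems follow from two short lemmas, for all $m$ and any number of wells at once.

| Task | In [YY] or [N1] | Here |
|---|---|---|
| Upper bound | Smooth cutoff, with a commutator or IMS estimate | Two pointwise inequalities for $(Q-t)_+$ |
| Compactness | Multiplier bounds and the limit of the nonlocal equation | Pigeonhole principle and one splitting identity |
| Profile | Moving-planes theorem, then determination of centre and scale | Comparison of the limit with its own rearrangement and dilates |

The main new step is the level truncation. That truncation lowers a Dirichlet form is the classical contraction property of Beurling and Deny, but I have not seen it used in this problem. The localization near the wells follows [GS]. The splitting is the Brezis–Lieb argument [BL], used for Coulomb terms in [BFV] and in a similar way to ours in [P2]. We prove the case we need.

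Sections 2–5 contain the complete proof. Section 6 is an optional addition that extends the massless range to $p<4+5/P$.

## 2. Background

We quote two facts about (1). Neither involves $V$ or $e(a)$, and both are also starting points of [YY, N1, N2].

**(F1)** ([LY, Appendix A]; [FL, Section 2.1]) There is a constant $a^*>0$ such that
$$
\frac{a^*}2D(u)\le T(u)\|u\|^2\qquad\text{for all }u\in H^{1/2}, \tag{3}
$$
with equality for some nonnegative $u\neq0$.

**(F2)** ([FL, Lemma 2.2], based on [CMS]) Every nonnegative nonzero $H^{1/2}$ solution of (1) satisfies $0<Q(x)\le C(1+|x|)^{-4}$.

We also use the following textbook facts from [LL].

**(F3)** $T(u)=c\iint|u(x)-u(y)|^2|x-y|^{-4}\,dx\,dy$ with $c>0$, and $T_m(|u|)\le T_m(u)$ (Theorems 7.12 and 7.13).

**(F4)** $B$ is a bounded bilinear form on $L^{6/5}$. The space $H^{1/2}$ embeds in $L^q$ for $2\le q\le3$, and the embedding is locally compact for $q<3$ (Theorems 4.3, 8.4 and 8.6).

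**(F5)** The symmetric decreasing rearrangement $u^*$ of $u\ge0$ satisfies $\|u^*\|=\|u\|$, $T(u^*)\le T(u)$ and $D(u^*)\ge D(u)$ (Lemma 7.17 and Theorem 3.7). If $\int|x|^pu^2<\infty$ and $u\ne u^*$, then $\int|x|^p(u^*)^2<\int|x|^pu^2$. The last statement follows from the layer-cake formula, since the centred ball uniquely minimizes $\int_A|x|^p$ among sets $A$ of given measure.

### The deficit

Put $\delta(u)=T(u)-\frac{a^*}2D(u)$. By (3),
$$
\delta(u)\ge(1-\|u\|^2)\,T(u). \tag{4}
$$
Since $T_m\ge T$, we have
$$
E_a(u)\ge\frac a{a^*}\delta(u)+\frac{a^*-a}{a^*}T(u)+\int Vu^2, \tag{5}
$$
with equality if $m=0$. Let
$$
\mathcal O=\{g\in H^{1/2}:\ g\ge0,\ \|g\|=1,\ \delta(g)=0\}.
$$
This set is nonempty by (F1). It is invariant under the dilations $g\mapsto s^{3/2}g(s\,\cdot)$, which multiply $T$ and $D$ by $s$. By (F5) and (4), it is also invariant under $g\mapsto g^*$.

### Elements of $\mathcal O$ are rescaled ground states

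Given $g\in\mathcal O$, define $Q$ by
$$
g(x)=\frac{\mu^{3/2}}{\sqrt{a^*}}\,Q(\mu x),\qquad\mu=T(g). \tag{6}
$$
Then $T(Q)=\|Q\|^2=a^*$, and $Q$ gives equality in (3). The vanishing of the first variation of (3) at $Q$ is exactly equation (1).

For any nonzero solution $U$ of (1), testing with $U$ gives $K:=T(U)+\|U\|^2=D(U)$. So its action is $K/4$, and (3) gives
$$
\tfrac12a^*K\le T(U)\|U\|^2\le\tfrac14K^2 .
$$
Thus $K\ge2a^*$, with equality exactly when $T(U)=\|U\|^2=a^*$. Hence the function $Q$ in (6) is a ground state, and the constant $a^*$ in (3) is the mass of every ground state.

By (F2), each $g\in\mathcal O$ therefore satisfies
$$
0<g(x)\le R^4(1+|x|)^{-4}\quad\text{for some }R=R(g). \tag{7}
$$

## 3. Two lemmas

**Lemma 3 (level truncation).** *Let $0\le V\in L^1_{\rm loc}$ and $g\in\mathcal O$. There are $C,t_0>0$, depending only on $g$, such that for all $a\ge0$, $y\in\mathbb R^3$, $\varepsilon>0$ and $0<t<t_0$,*
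$$
e(a)\le\frac{a^*-a}{a^*\varepsilon}T(g)+(1+Ct)\int_{\{g>t\}}V(y+\varepsilon x)\,g(x)^2\,dx+C(1+a)\frac t\varepsilon+Cm^2\varepsilon. \tag{8}
$$

*Proof.* By (7), $g\in L^1\cap L^\infty$, and $v=(g-t)_+$ is bounded with bounded support. Pointwise,
$$
|v(x)-v(x')|\le|g(x)-g(x')|,\qquad 0\le g^2-v^2\le2tg .
$$
The first inequality and (F3) give $T(v)\le T(g)$. The second gives $1\le\|v\|^{-2}\le1+Ct$ for small $t$, and
$$
D(g)-D(v)=B(g^2-v^2,\,g^2+v^2)\le4t\,B(g,g^2)\le Ct .
$$
Since $\sqrt{|\xi|^2+\varepsilon^2m^2}\le|\xi|+\varepsilon^2m^2/|\xi|$ and $\int|\xi|^{-1}|\hat v|^2\le C\|v\|_{L^1}^2+\|v\|^2\le C$, we also have
$$
T_{\varepsilon m}(v)\le T(g)+Cm^2\varepsilon^2 .
$$
Define $u$ by $u(y+\varepsilon x)=\varepsilon^{-3/2}v(x)/\|v\|$. Then $\|u\|=1$ and
$$
E_a(u)=\frac{T_{\varepsilon m}(v)}{\varepsilon\|v\|^2}-\frac{a\,D(v)}{2\varepsilon\|v\|^4}+\frac1{\|v\|^2}\int V(y+\varepsilon x)\,v(x)^2\,dx .
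$$
Inserting the bounds above and $D(g)=2T(g)/a^*$ gives (8). ∎

**Lemma 4 (no splitting).** *Suppose that $w_k\ge0$, $\|w_k\|=1$, $\delta(w_k)\to0$, and $w_k\rightharpoonup w\ne0$ in $H^{1/2}$. Then $w_k\to w$ strongly in $H^{1/2}$, and $w\in\mathcal O$.*

*Proof.* Put $r_k=w_k-w$. Weak convergence gives
$$
\|r_k\|^2\to1-\|w\|^2,\qquad T(w_k)=T(w)+T(r_k)+o(1).
$$
By (F4), $r_k$ is bounded in $L^{12/5}$ and tends to $0$ in $L^{12/5}_{\rm loc}$. Hence $wr_k\to0$ strongly and $r_k^2\rightharpoonup0$ weakly in $L^{6/5}$. Inserting $w_k^2=w^2+r_k^2+2wr_k$ into $B$ gives $D(w_k)=D(w)+D(r_k)+o(1)$. By (4),
$$
\delta(w_k)=\delta(w)+\delta(r_k)+o(1)\ge(1-\|w\|^2)\,T(w)+\|w\|^2\,T(r_k)+o(1).
$$
Both terms on the right are nonnegative, and $w\ne0$. So $\|w\|=1$ and $T(r_k)\to0$. This gives strong convergence, and then $\delta(w)=0$. ∎

## 4. Proof of Theorem 1

Adding a constant to $V$, we may assume $\operatorname{ess\,inf}V=0$.

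**Existence.** Let $0\le a<a^*$. By (F3) there is a nonnegative minimizing sequence $u_k$. By (5), $T(u_k)$ and $\int Vu_k^2$ are bounded. Pass to a subsequence that converges to some $u\ge0$ weakly in $H^{1/2}$, in $L^2_{\rm loc}$, and almost everywhere.

Since $V\to\infty$, the $L^2$ tails are uniformly small. So $u_k\to u$ in $L^2$, and by interpolation in $L^{12/5}$. Thus $\|u\|=1$ and $D(u_k)\to D(u)$. The other two terms of $E_a$ are lower semicontinuous, so $u$ is a minimizer.

**Nonexistence.** Fix $g\in\mathcal O$ and take $t=\varepsilon^4$ in (8). By (7), $|\varepsilon x|\le R$ on $\{g>t\}$. For any $L>0$ and $|y|\le L$, the integral in (8) is therefore at most
$$
\int f(y+\varepsilon x)\,g(x)^2\,dx,\qquad f=V\mathbf 1_{\{|x|\le L+R\}}\in L^1 .
$$
Since $\int g^2=1$, this function of $y$ tends to $f$ in $L^1$, and hence almost everywhere along a sequence $\varepsilon\to0$. So (8) gives $e(a)=-\infty$ for $a>a^*$. It also gives $e(a^*)\le V(y)$ for almost every $y$, so $e(a^*)\le0$.

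Suppose $u$ were a minimizer for $e(a^*)$. Then (F3) and (5) would give $|u|\in\mathcal O$ and $\int Vu^2=0$. By (7), $|u|>0$, so $V=0$ almost everywhere. This contradicts $V\to\infty$. ∎

## 5. Proof of Theorem 2

Write $\varepsilon=\varepsilon_k$, so that $a^*-a_k=\varepsilon^{p+1}$. Fix $z\in\mathcal Z$. From (2), there are $c,C>0$ such that for all $x$,
$$
V(x)\ge c\min_i|x-x_i|^p,\qquad V(z+x)\le C|x|^p(1+|x|)^{P-p}. \tag{9}
$$
For $\lambda\in(0,\infty]$ and $g\in\mathcal O$ put
$$
F_\lambda(g)=\frac{T(g)}{a^*}+\lambda\int|x|^pg^2 .
$$
By (7), $(1+|x|)^qg^2$ is integrable for every $q<5$. In particular, $F_\kappa$ is finite on $\mathcal O$.

**Step 1: upper bound.** We claim that
$$
\limsup_{k\to\infty}\varepsilon^{-p}e(a_k)\le F_\kappa(g)\qquad\text{for every }g\in\mathcal O. \tag{10}
$$
Apply (8) with $y=z$. Take $t=\varepsilon^4$ if $p<3$. Otherwise $P<5$, and we take $t=\varepsilon^6$. Under the hypotheses of the theorem, $t/\varepsilon$ and $m^2\varepsilon$ are both $o(\varepsilon^p)$. On $\{g>t\}$, (9) gives
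$$
\varepsilon^{-p}V(z+\varepsilon x)\le C|x|^p(1+|\varepsilon x|)^{P-p}\le C(1+|x|)^q . \tag{11}
$$
Here $q=p$ in the first case, because $|\varepsilon x|\le R$, and $q=P$ in the second. In both cases $q<5$. The left side of (11) tends pointwise to $\kappa|x|^p$, so dominated convergence proves (10).

**Step 2: compactness.** By (5) and (10), $\int Vu_k^2\le C\varepsilon^p$. By (9), the mass of $u_k$ outside the $n$ balls $\{|x-x_i|\le L\varepsilon\}$ is then at most $CL^{-p}$. Fix $L$ so that this is at most $\frac12$. Along a subsequence, one of these balls, with a fixed centre $x_j$, carries mass at least $\frac1{2n}$. Put
$$
w_k(x)=\varepsilon^{3/2}u_k(x_j+\varepsilon x),\qquad\text{so that}\qquad\int_{|x|\le L}w_k^2\ge\frac1{2n}.
$$
After rescaling, (5) reads
$$
\varepsilon^{-p}e(a_k)\ge\frac{a_k}{a^*}\,\frac{\delta(w_k)}{\varepsilon^{p+1}}+\frac{T(w_k)}{a^*}+\int\varepsilon^{-p}V(x_j+\varepsilon x)\,w_k^2\,dx. \tag{12}
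$$
The left side is bounded above, and all three terms on the right are nonnegative. So $w_k$ is bounded in $H^{1/2}$ and $\delta(w_k)\to0$. A further subsequence converges weakly and almost everywhere to some $w$, and $w\neq0$ by local compactness. By Lemma 4, $w_k\to w$ in $H^{1/2}$ and $w\in\mathcal O$.

**Step 3: the limit.** Fatou's lemma in (12), together with (10), gives
$$
F_{\kappa_j}(w)\le\liminf_k\varepsilon^{-p}e(a_k)\le\limsup_k\varepsilon^{-p}e(a_k)\le F_\kappa(g)\qquad\text{for every }g\in\mathcal O .
$$
We make three choices of $g$.

1. Taking $g=w$ gives $\kappa_j=\kappa$, that is, $x_j\in\mathcal Z$. It also gives $\varepsilon^{-p}e(a_k)\to F_\kappa(w)$.
2. Taking $g=w^*$ gives $w=w^*$, by (F5).
3. Taking $g=s^{3/2}w(s\,\cdot)$ shows that $s\,T(w)/a^*+s^{-p}\kappa\int|x|^pw^2$ is smallest at $s=1$. Hence
$$
T(w)=a^*p\kappa\int|x|^pw^2. \tag{13}
$$

Write $w=\mu^{3/2}Q(\mu\,\cdot)/\|Q\|$ with $\mu=T(w)$, as in (6). Then $Q$ is a positive, radially decreasing ground state, and (13) becomes
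$$
\mu^{p+1}=p\kappa\int|x|^pQ^2 .
$$
Finally, (13) gives $F_\kappa(w)=\frac{p+1}p\frac\mu{a^*}$. This proves the theorem with $x_0=x_j$. ∎

## 6. A wider range in the massless case

This section is not needed for the theorems of [YY]. It shows that the same trial state gives more if one uses equation (1).

**Proposition 5.** *If $m=0$, the conclusion of Theorem 2 holds whenever $p<4+5/P$.*

This condition holds whenever $p\le4$ or $P<5$. Since $p\le P$, it implies $p<5$, so $F_\kappa$ is still finite on $\mathcal O$.

*Proof.* Steps 2 and 3 are unchanged, so it suffices to prove (10). Let $g\in\mathcal O$ and $v=(g-t)_+$. We first show that, for small $t$,
$$
\delta(v/\|v\|)\le Ct^{5/4}. \tag{14}
$$

Put $\mu=T(g)$ and $\Phi=a^*|x|^{-1}*g^2\in L^\infty$. By (1) and (6),
$$
\sqrt{-\Delta}\,g=(\Phi-\mu)g,\qquad\int\Phi g^2=2\mu .
$$
The integrable function $(\Phi-\mu)g$ has Fourier transform $|\xi|\hat g$, which vanishes at $\xi=0$. Therefore $\int(\Phi-\mu)g=0$. With $h=g-v=\min(g,t)$, the bound (7) now gives
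$$
\int(\Phi-\mu)v=\int(\mu-\Phi)h\le\mu\int h\le Ct^{1/4}.
$$

Let $\rho=g^2-v^2\ge0$, $\alpha=\int\rho$ and $\beta=\int\Phi\rho$. As in Lemma 3, $0\le\alpha,\beta\le Ct$. Both $v$ and $h$ are nondecreasing functions of $g$, so by (F3) the bilinear form associated with $T$ satisfies $T(v,h)\ge0$. Using $gv=v^2+tv$, we obtain
$$
T(v)\le T(v,g)=\int(\Phi-\mu)(v^2+tv)\le\mu+\mu\alpha-\beta+Ct^{5/4}.
$$
On the other hand,
$$
\frac{a^*}2D(v)=\mu-\beta+\frac{a^*}2B(\rho,\rho)\ge\mu-\beta .
$$
Since $\|v\|^2=1-\alpha$, the first-order terms cancel:
$$
\|v\|^4\,\delta(v/\|v\|)=(1-\alpha)T(v)-\frac{a^*}2D(v)\le\alpha\beta-\mu\alpha^2+Ct^{5/4}.
$$
This proves (14).

Now insert the trial state of Lemma 3, with $y=z$, into (5), which is an equality because $m=0$. This gives
$$
\varepsilon^{-p}e(a_k)\le\frac{Ct^{5/4}}{\varepsilon^{p+1}}+(1+Ct)\Big(\frac{T(g)}{a^*}+\int_{\{g>t\}}\varepsilon^{-p}V(z+\varepsilon x)\,g^2\,dx\Big).
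$$
Take $t=\varepsilon^{4(P+1)/P}$. The first term is then $C\varepsilon^{4+5/P-p}$, which tends to $0$. On $\{g>t\}$, (7) gives $\varepsilon\le C(1+|x|)^{-P/(P+1)}$. Hence (11) holds with
$$
q=p+\frac{P-p}{P+1}=\frac{P(p+1)}{P+1}.
$$
The inequality $q<5$ is equivalent to $p<4+5/P$, so dominated convergence proves (10). ∎
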